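\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\calA{\mathcal A}
\def\calB{\mathcal B}
\def\calE{\mathcal E}
\def\calH{\mathcal H}
\def\calK{\mathcal K}
\def\calR{\mathcal R}
\def\calS{\mathcal S}
\def\mF{\mathfrak F}
\def\one{\mathbf 1}
\def\sfr{\mathsf r}
\def\uf{\underline f}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Frieze testing is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{frieze} of a cluster algebra of geometric type is a ring homomorphism to $\ZZ$ that is positive on the cluster variables and the frozen variables. It is determined by its values on one extended cluster, and the frieze testing problem asks which vectors of positive integers occur as such values. We show that no algorithm solves this problem, even for one fixed cluster algebra with a skew-symmetric mutation matrix: its frieze vectors form a $\Pi^0_1$-complete set. We also show that it is undecidable whether a quasi-homomorphism between two fixed cluster algebras is a morphism in the category ${\bf Frieze}$. The proof simulates a counter machine by Weyl group reflections. Its main ingredient is a bound on Newton polytopes that holds for all cluster variables and shows that no other sequence of mutations can interfere with the simulation.
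\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The frieze patterns of Conway and Coxeter \cite{CC} are the ways of assigning positive integers to all the cluster variables of type $A$ so that the mutation relations hold. This point of view led to frieze patterns for arbitrary Cartan matrices \cite{ARS} and then to friezes of arbitrary cluster algebras \cite{FP,GS,GM}. For cluster algebras with frozen variables, the general theory was set up by de Saint Germain, Huang and Lu \cite{SHL}, whose terminology we use.

Let $\calS$ be a seed pattern of geometric type with $r$ cluster variables in each seed and $l$ frozen variables, and let $\calA_\ZZ(\calS,\emptyset)$ be the ring generated by all of its cluster variables and frozen variables.

\begin{definition}
A \emph{frieze} of $\calS$ is a ring homomorphism $h:\calA_\ZZ(\calS,\emptyset)\to\ZZ$ which is positive on every cluster variable and every frozen variable. Given a seed $\Sigma$ of $\calS$, a vector in $(\ZZ_{>0})^{r+l}$ is a \emph{frieze vector} relative to $\Sigma$ if it lists the values of some frieze on the extended cluster of $\Sigma$. \hfill$\diamond$
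\end{definition}

At any point of $(\ZZ_{>0})^{r+l}$, every cluster variable takes a positive rational value. The point is a frieze vector when all of these values, in general infinitely many, are integers. The problem of replacing this infinite list of conditions by a \emph{frieze testing criterion} was raised in \cite[\S1.2 and \S3.2]{SHL}. It is shown there that finitely many conditions suffice when $\calA_\ZZ(\calS,\emptyset)$ is finitely generated, and explicit criteria are given for acyclic seeds with trivial, principal or BFZ coefficients. For finite type and trivial coefficients, the friezes are moreover finite in number \cite{GM} and have been counted \cite{CC,FP,Zh}.

In this paper we show that in general there is no criterion, finite or infinite, that can be checked by an algorithm.

\subsection{Frieze vectors}
Recall that a set is $\Pi^0_1$-complete if its complement is recursively enumerable and the halting problem reduces to that complement by a computable map. Such a set is not recursively enumerable, and in particular not decidable.

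\begin{theorem}\label{t:main}
There is a seed pattern $\calS$ of geometric type, with skew-symmetric mutation matrices, whose set of frieze vectors relative to any given seed is $\Pi^0_1$-complete.
\end{theorem}

The seed pattern is fixed, and the only input is the vector. Thus any question about the halting of a program is equivalent to the question of whether one sequence of rational functions, the same for all programs, takes only integer values at a given point.

\begin{corollary}\label{c:main}
Fix a seed of the seed pattern $\calS$ in Theorem \ref{t:main}.

1) There is no finite frieze testing set for $\calS$. More strongly, no computable function of a vector which is not a frieze vector bounds the number of mutations needed to reach a non-integral value.

2) If ZFC is consistent, there is a frieze vector of $\calS$ which cannot be proved in ZFC to be a frieze vector.
\end{corollary}

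\subsection{Morphisms in the category ${\bf Frieze}$}
Following \cite[\S4.1]{SHL}, a homomorphism of cluster algebras has \emph{Property $\mF$} if it sends each cluster variable and each frozen variable into the semi-ring generated by the cluster variables and frozen variables of the target. These homomorphisms pull friezes back to friezes, and they are the morphisms of the category ${\bf Frieze}$. A main source of examples in \cite{SHL} is the class of quasi-homomorphisms of Fraser \cite{Fr}, each of which is specified by finitely many integers.

\begin{theorem}\label{t:F}
There are two seed patterns $\calS$ and $\overline\calS$ of geometric type, the second with a single frozen variable, such that no algorithm decides whether a given quasi-homomorphism $\calA_\QQ(\calS)\to\calA_\QQ(\overline\calS)$ has Property $\mF$.
\end{theorem}

\subsection{The method of proof}
In \S\ref{s:double} we consider quivers whose vertices come in pairs, such that mutating both vertices of a pair acts as a reflection in a Weyl group. Such quivers go back to Inoue, Ishibashi and Oya \cite{IIO}, and the smallest one we use is the quiver of a $q$-Painlev\'e equation \cite{BGM}. In \S\ref{s:machine} we add frozen variables whose arrows store the state of a counter machine. In \S\ref{s:proofs} we choose a point at which the legal steps of the machine leave all $2$-adic valuations unchanged. If the machine halts, further mutations make a valuation negative.

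The difficulty lies in the converse, since a frieze must be integral on \emph{all} cluster variables, and most of them have no relation to the machine or to the Weyl group. We attach to each cluster variable a \emph{defect}, which is invariant under reflections. In \S\ref{s:dominant} we prove that a cluster variable of dominant weight has widths bounded by a multiple of its defect. This allows a descent, in the spirit of Noether's reduction of Cremona transformations, which uses only legal steps and ends at a seed where integrality can be read off.

On the algorithmic side of cluster theory, Soukup \cite{So} proved that certain reachability problems for quiver mutation are NP-hard and raised the question of undecidability, while mutation-acyclicity is decidable in rank four \cite{AHJL}. Our encoding of a machine by an arithmetic function is due to Conway \cite{Co}. A similar encoding, with reversible steps, was recently used by Kazachkov \cite{Ka} for membership problems in groups.

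\begin{remark}
Our construction uses the frozen variables in an essential way, and its quivers contain oriented cycles. We do not know whether frieze testing is decidable for all cluster algebras with trivial coefficients, or for all acyclic cluster algebras with arbitrary coefficients. \hfill$\diamond$
\end{remark}

\subsection{Notation}
We write $[a]_+=\max(a,0)$. Standard basis vectors are denoted by $\one_i$ and the standard pairing by $\la\,,\ra$. For a function $\phi$ on a finite set, $\rg(\phi)=\max\phi-\min\phi$. All mutation matrices $B=(b_{ij})$ are skew-symmetric, and $b_{ij}>0$ means that there are $b_{ij}$ arrows from $i$ to $j$. Seeds are considered up to relabelling.

\section{Preliminaries on cluster algebras}

\subsection{Laurent expansions}
Let $\Sigma$ be a seed with cluster $(x_i)$, frozen variables $(p_j)$ and mutation matrix $B$, and let $P_j$ be the row of the extended mutation matrix belonging to $p_j$. Let $z$ be a cluster variable, with $g$-vector $g$ and $F$-polynomial $\sum_{e\in\calE}c_ey^e$ relative to $\Sigma$, where $c_e\neq0$ for $e\in\calE$. The Separation Formula \cite[Corollary 6.3]{FZ} reads
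\begin{equation}\label{e:sep}
z=\sum_{e\in\calE}c_e\prod_i x_i^{\alpha_i(e)}\prod_jp_j^{\la P_j,e\ra-\min_\calE\la P_j,\cdot\ra},
\qquad \alpha_i(e)=g_i+\sum_{i'}b_{ii'}e_{i'}.
\end{equation}
We set $d_i=-\min_\calE\alpha_i$. The data $g$, $\calE$ and $d_i$ do not depend on the coefficients. We will use the following known results.

\begin{proposition}\label{p:known}
1) All $c_e$ are positive \cite{LS,GHKK}. The set $\calE$ contains $0$, and it contains a vector $f$ such that $0\le e\le f$ for all $e\in\calE$ \cite[Theorem 1.7]{DWZ}.

2) The $g$-vector of $z$ relative to $\mu_k\Sigma$ is given \cite[Theorem 1.7]{DWZ} by
\[
g'_k=-g_k,\qquad g'_i=g_i+[b_{ik}]_+[g_k]_+-[-b_{ik}]_+[-g_k]_+\quad(i\ne k).
\]

3) Distinct cluster monomials have distinct $g$-vectors \cite[Theorem 1.7]{DWZ}. In particular, if $g\geq0$ then $z$ belongs to $\Sigma$ and $f=0$.

4) For every set $J$ of mutable indices there is a seed, obtained from $\Sigma$ by mutations in directions from $J$, relative to which the $g$-vector of $z$ has non-negative $j$th component for all $j\in J$.
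\end{proposition}

Part 4) is the enough $g$-pairs property of Cao and Li \cite[\S4]{CL}, restated by means of 2). It rests on a theorem of Muller \cite{Mu}.

\subsection{Two properties of the support}
The first lemma is known (see \cite{Cao,FG}), and we include the short proof.

\begin{lemma}\label{l:E}
1) One has $\la e,g\ra\le0$ for all $e\in\calE$.

2) The number $f_i$ does not change when $\Sigma$ is mutated in a direction $k\ne i$.
\end{lemma}

\begin{proof}
Given an integer vector $\rho$, enlarge $B$ by an index $*$ with $b_{i*}=\rho_i$, and never mutate at $*$. By \eqref{e:sep}, the new component $g_*$ of the $g$-vector of $z$ equals $\max_\calE\la\rho,\cdot\ra$. Under $\mu_k$, the vector $\rho$ changes by the rule in Proposition \ref{p:known} 2), and $g_*$ increases by $[-\rho_k]_+[g_k]_+-[\rho_k]_+[-g_k]_+$. For $\rho=g$ this increment is always zero, and $g_*=0$ in a seed containing $z$. This proves 1). For 2), take $\rho=\one_i$.
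\end{proof}

\begin{lemma}\label{l:box}
Let $e\in\calE$, let $J$ be a set of mutable indices with no arrows between them, and set $q_j=[-\alpha_j(e)]_+$. There is a vector $e^\circ$, equal to $e$ outside $J$, such that $\calE$ contains the box
\[
\Big\{e^\circ+\sum_{j\in J}t_j\one_j:\ t_j\in\ZZ,\ 0\le t_j\le q_j\Big\}.
\]
If $J=\{j\}$ and $e_j=0$, one can take $e^\circ=e$.
\end{lemma}

\begin{proof}
Use principal coefficients at $\Sigma$. The terms of \eqref{e:sep} whose index agrees with $e$ outside $J$ add up to a monomial times a polynomial $G$ in the variables $\widehat y_j$, $j\in J$. The monomial contains $x_j$ with exponent $\alpha_j(e)$, and $G$ does not involve the $x_j$, $j\in J$. Mutate at every $j\in J$ with $q_j>0$. This replaces $x_j$ by $1+\widehat y_j$ times a monomial, so our sum becomes a monomial times $G\prod_j(1+\widehat y_j)^{-q_j}$. It cannot mix with the other terms, from which it is distinguished by the exponents of the frozen variables indexed outside $J$. By the positive Laurent phenomenon in the new seed, $G$ is the product of $\prod_j(1+\widehat y_j)^{q_j}$ and a polynomial with non-negative coefficients. Both statements follow.
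\end{proof}

In particular, if $d_i>0$ then $\calE$ contains a segment of length $d_i$ in the direction $\one_i$. Hence, whatever the sign of $d_i$,
\begin{equation}\label{e:seg}
d_i\le f_i\qquad\text{and}\qquad |\rho_i|\,d_i\le\rg\la\rho,\cdot\ra\quad\text{for every vector }\rho .
\end{equation}

\section{Doubled quivers}\label{s:double}

\subsection{Reflections}
Let $\Gamma$ be a finite bipartite graph with set of \emph{nodes} $I=I_0\sqcup I_1$ and edge multiplicities $m_{ss'}=m_{s's}\ge0$. Set $m_s=\sum_{s'}m_{ss'}$. The \emph{doubled quiver} of $\Gamma$ has two \emph{vertices} $s^+,s^-$ for each node $s$. For $s\in I_0$ and $s'\in I_1$ it has the arrows
\[
s^+\longrightarrow s'^+\longrightarrow s^-\longrightarrow s'^-\longrightarrow s^+,
\]
each with multiplicity $m_{ss'}$. A seed whose mutation matrix is that of the doubled quiver will be called a \emph{$\Gamma$-seed}.

The \emph{reflection} $\sfr_s$ consists of mutating at $s^+$ and $s^-$ and then exchanging these two labels. By the rule for matrix mutation, it acts on a row $\rho$ not indexed by $s^\pm$ by replacing $(\rho_{s^+},\rho_{s^-})$ with $(-\rho_{s^-},-\rho_{s^+})$ and, for $s'\neq s$, by adding
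\begin{equation}\label{e:row}
m_{ss'}\big([\rho_{s^\pm}]_+-[-\rho_{s^\mp}]_+\big)\quad\text{to}\quad
\begin{cases}\rho_{s'^\pm},& s\in I_0,\\ \rho_{s'^\mp},& s\in I_1.\end{cases}
\end{equation}
Call a row \emph{balanced} if $\rho_{s^-}=-\rho_{s^+}$ for all $s$. Balanced rows are fixed by \eqref{e:row}, and all rows of the mutation matrix are balanced. It follows that $\sfr_s$ is an involution on $\Gamma$-seeds.

\subsection{Weights, widths and the defect}
Let $z$ be a cluster variable and $\Sigma$ a $\Gamma$-seed.

\begin{definition}
The \emph{weight} and the \emph{width} of $z$ at a node $s$ are
\[
w_s=g_{s^+}+g_{s^-},\qquad \ell_s=\rg\,(e\mapsto e_{s^+}-e_{s^-}),
\]
where the range is taken over $\calE$. The \emph{defect} of $z$ is
\[
\eta=\sum_{s\in I}\big(|\nu_s|+2\ell_s-d_{s^+}-d_{s^-}\big),\qquad\text{where}\quad
\nu_s=w_s+2\ell_s-\sum_{s'}m_{ss'}\ell_{s'} .
\]
We say that $z$ is \emph{dominant} relative to $\Sigma$ if $w_s\ge0$ for all $s$. \hfill$\diamond$
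\end{definition}

Note that $\alpha_{s^+}+\alpha_{s^-}=w_s$ on $\calE$. By \eqref{e:seg} one has $d_{s^\pm}\le\ell_s$, and therefore
\begin{equation}\label{e:eta}
\ell_s-\eta\le d_{s^\pm}\le\ell_s,\qquad|\nu_s|\le\eta .
\end{equation}

\begin{lemma}\label{l:refl}
Replacing $\Sigma$ by $\sfr_s\Sigma$ adds $w_s$ to each of $\ell_s$, $d_{s^+}$, $d_{s^-}$ and leaves the other $\ell_{s'}$ and $d_i$ unchanged. It does not change any $\nu_{s'}$, nor the defect.
\end{lemma}

\begin{proof}
We may choose the coefficients. Take one frozen variable $p_{s'}$ for each node $s'$, with the balanced row $\one_{s'^+}-\one_{s'^-}$, and let $Z$ be the Laurent polynomial expressing $z$ in $\Sigma$. By \eqref{e:sep}, $Z$ has degree $\ell_{s'}$ in $p_{s'}$ and is homogeneous of degree $w_{s'}$ in the pair $x_{s'^\pm}$.

The vertices $s^+$ and $s^-$ have the same exchange binomial $\phi$. It has degree one in $p_s$, involves no other frozen variable, is homogeneous of degree $m_{ss'}$ in the pair $x_{s'^\pm}$, and is not divisible by any variable. The new variables $\tilde x_{s^\pm}=\phi/x_{s^\mp}$ satisfy $x_{s^\pm}=\tilde x_{s^\pm}\,\phi/(\tilde x_{s^+}\tilde x_{s^-})$. Hence $z$ is expressed in $\sfr_s\Sigma$ by the Laurent polynomial $Z\cdot(\phi/x_{s^+}x_{s^-})^{w_s}$. This gives the statements on $\ell$ and $d$. It also shows that $w_s$ becomes $-w_s$ and that $w_{s'}$ becomes $w_{s'}+m_{ss'}w_s$ for $s'\ne s$, which gives the rest.
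\end{proof}

The next lemma bounds the defect by quantities that will occur in the valuation of $z$. For $e\in\calE$ set $\varepsilon_s(e)=\alpha_{s^+}(e)+\ell_s$, which is non-negative by \eqref{e:eta}. Let $\overline m=\max_sm_s$.

\begin{lemma}\label{l:defect}
For every $e\in\calE$ one has $\eta\le2\sum_s\nu_s+3\overline m\sum_s\varepsilon_s(e)$.
\end{lemma}

\begin{proof}
Fix $s$ and set $\vartheta_s=\sum_{s'}m_{ss'}\varepsilon_{s'}(e)$. As $\Gamma$ is bipartite, Lemma \ref{l:box} applies to the vertices $s'^+$ with $m_{ss'}>0$. It gives a box in $\calE$ with sides at least $\ell_{s'}-\varepsilon_{s'}(e)$, so
\[
w_s+d_{s^+}+d_{s^-}=\rg(\alpha_{s^+})\ge\sum_{s'}m_{ss'}\ell_{s'}-\vartheta_s .
\]
In other words, $\nu_s+\vartheta_s\ge2\ell_s-d_{s^+}-d_{s^-}\ge0$. It follows that $|\nu_s|\le\nu_s+2\vartheta_s$, and $\eta\le\sum_s(2\nu_s+3\vartheta_s)$.
\end{proof}

\section{Bounds on the widths of cluster variables}\label{s:dominant}

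\subsection{The setup}\label{ss:setup}
From now on $\Gamma$ has the following form. We are given non-empty finite sets $\calR$ of \emph{rotors} and $\calK$ of \emph{switches}. Each switch $k$ is a node in $I_0$. Each rotor $a$ consists of an \emph{outer node} $a_0\in I_0$ and an \emph{inner node} $a_1\in I_1$, joined by an edge of multiplicity $2$. Every switch $k$ is joined to every inner node $a_1$, with a multiplicity denoted by $m_{ka}$, and there are no other edges. We assume that for some integers $M$ and $\kappa$,
\begin{equation}\label{e:M}
M\le m_{ka}\le\kappa M,\qquad M\ge16|\calR| .
\end{equation}
When one rotor $a$ is under discussion, we label its vertices $a_0^+,a_1^+,a_0^-,a_1^-$ by $1,2,3,4\in\ZZ/4\ZZ$. They span the quiver
\begin{equation}\label{e:cycle}
1\Longrightarrow2\Longrightarrow3\Longrightarrow4\Longrightarrow1 .
\end{equation}
Throughout \S\ref{s:dominant}, constants implied by $O(\cdot)$ depend only on $\Gamma$.

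\subsection{Two inequalities for $g$-vectors}
In the next two lemmas, $\Sigma$ is any seed whose quiver contains \eqref{e:cycle} as a full subquiver, $z$ is any cluster variable, and $L=g_1+g_2+g_3+g_4$.

\begin{lemma}\label{l:34}
If $g_1+g_3\ge0$ and $g_2+g_4\ge0$, then $\sum_{j=1}^4[-g_j]_+\le\frac34L$.
\end{lemma}

\begin{proof}
Suppose that $n=\sum_j[-g_j]_+>\frac34L$. Either one of the $g_j$ is negative, or two adjacent ones are. After rotating the labels we have $g_1=-p<0$ and $n=p+q$ with $q=[-g_4]_+$. Then $g_2=q+x$ and $g_3=p+y$ with $x,y\ge0$ and $x+y\le L<\frac43n$.

For $e$ supported on \eqref{e:cycle} one has $\alpha_j(e)=g_j+2e_{j+1}-2e_{j-1}$. Start from $0\in\calE$ and apply the last statement of Lemma \ref{l:box} in the directions $4,1,2,3$, in this order. We obtain the point $e\in\calE$ whose non-zero coordinates are among
\[
e_4=q,\quad e_1=p+2q,\quad e_2=2p+3q-x,\quad e_3=3p+4q-2x-y,
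\]
the last two being positive because $x+y<\frac43n$. Expanding, one finds
\[
\la e,g\ra=2n^2+2ny+2q(x+y)-(x+y)^2>0,
\]
which contradicts Lemma \ref{l:E}.
\end{proof}

\begin{lemma}\label{l:level}
Let $i$ be a further mutable vertex with $b_{i1}=b_{i3}=0$ and $b_{i2}=-b_{i4}=\pm m$, where $m>0$. Then $m[-g_i]_+\le2L$.
\end{lemma}

\begin{proof}
In this proof, minima and ranges are taken over the set $\calE_0\ni0$ of points of $\calE$ supported on $\{1,2,3,4,i\}$. Set $\delta_j=-\min\alpha_j$. On $\calE_0$ one has $\alpha_1+\alpha_3=g_1+g_3$ and $\alpha_2+\alpha_4=g_2+g_4$, so
\[
\rg(\alpha_1)+\rg(\alpha_2)=L+\delta_1+\delta_2+\delta_3+\delta_4 .
\]
The boxes of Lemma \ref{l:box} in these five directions stay in $\calE_0$. Segments in the directions $2$ and $4$ give $\rg(\alpha_1)\ge2\max(\delta_2,\delta_4)\ge\delta_2+\delta_4$. Likewise $\rg(\alpha_2)\ge2\max(\delta_1,\delta_3)$.

The functions $\alpha_1,\alpha_3,\alpha_i$ depend only on $e_2-e_4$, and $\alpha_1,\alpha_3$ have opposite slopes. So for some $j\in\{1,3\}$ the functions $\alpha_j$ and $\alpha_i$ attain their minima at the same point, and there $\alpha_i\le g_i$. The box in the directions $j$ and $i$ gives $\rg(\alpha_2)\ge2\delta_j+m[-g_i]_+$. Averaging with the bound for the other index in $\{1,3\}$, we get $\rg(\alpha_2)\ge\delta_1+\delta_3+\frac m2[-g_i]_+$. The lemma follows.
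\end{proof}

\subsection{Dominant cluster variables}
The following is the main estimate of the paper.

\begin{theorem}\label{t:dominant}
If a cluster variable is dominant relative to a $\Gamma$-seed, then $\ell_s=O(\eta)$ for all $s\in I$.
\end{theorem}

\begin{proof}
Set $U=\max_a\ell_{a_1}$ and
\[
\Lambda_a=\sum_km_{ka}\ell_k,\qquad\Theta_k=\sum_am_{ka}\ell_{a_1},\qquad
T=\sum_a\ell_{a_1}\Lambda_a=\sum_k\ell_k\Theta_k .
\]
Note that $\Theta_k\ge MU$. By \eqref{e:eta}, up to errors of absolute value at most $\eta$, the non-negative numbers $w_{a_0}$, $w_{a_1}$, $w_k$ are respectively equal to
\begin{equation}\label{e:w}
2(\ell_{a_1}-\ell_{a_0}),\qquad\Lambda_a-2(\ell_{a_1}-\ell_{a_0}),\qquad\Theta_k-2\ell_k .
\end{equation}
Hence all $\ell_s$ and $w_s$ are $O(U+\eta)$, and it suffices to show that $U=O(\eta)$. We may assume that $U>C\eta$, where $C\ge1$ is a sufficiently large constant depending on $\Gamma$.

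For a node $s$ put
\[
\uf_s=\min(f_{s^+},f_{s^-}),\quad\gamma_s=[-g_{s^+}]_++[-g_{s^-}]_+,\quad E_s=f_{s^+}g_{s^+}+f_{s^-}g_{s^-}.
\]
At most one of $g_{s^\pm}$ is negative, so $\gamma_s\le\ell_s$. As $0,f\in\calE$, we have $|f_{s^+}-f_{s^-}|\le\ell_s$. Together with \eqref{e:seg}, \eqref{e:eta} and Lemma \ref{l:E}, this gives
\begin{equation}\label{e:Es}
E_s\ge\uf_sw_s-\ell_s\gamma_s,\qquad\uf_s\ge\ell_s-\eta,\qquad\sum_sE_s\le0 .
\end{equation}
For a rotor $a$ write $E_a=E_{a_0}+E_{a_1}$ and $L_a=w_{a_0}+w_{a_1}$. By Lemma \ref{l:34},
\begin{equation}\label{e:gamma}
\gamma_{a_0}+\gamma_{a_1}\le\tfrac34L_a .
\end{equation}

\smallskip
{\bf Step 1:} $\ell_k\le U$ for every switch $k$. By \eqref{e:w} and \eqref{e:Es},
\[
E_a\ge(\ell_{a_1}-\eta)w_{a_1}-\ell_{a_0}^2-\ell_{a_1}^2\ge\ell_{a_1}\Lambda_a-4U^2-O(\eta U).
\]
Also $E_k\ge-\ell_k^2$, and $w_k\ge0$ implies $2\sum_k\ell_k^2\le T+O(\eta U)$. Summing over all nodes, we get $T\le8|\calR|U^2+O(\eta U)$. Since $T\ge MU\ell_k$, \eqref{e:M} gives $\ell_k\le U/2+O(\eta)\le U$.

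\smallskip
{\bf Step 2:} $\ell_k$ and $f_{k^\pm}$ are $O(\eta)$ for every switch $k$. By \eqref{e:Es},
\[
E_a\ge\ell_{a_0}(L_a-\gamma_{a_0}-\gamma_{a_1})+(\ell_{a_1}-\ell_{a_0})(w_{a_1}-\gamma_{a_1})-O(\eta U).
\]
The first term is non-negative by \eqref{e:gamma}. By \eqref{e:w} we have $-\eta\le2(\ell_{a_1}-\ell_{a_0})\le\Lambda_a+\eta$, and $\gamma_{a_1}\le\ell_{a_1}$. Therefore $\sum_aE_a\ge-T/2-O(\eta U)$.

Since $\Theta_k\ge16U$, Step 1 gives $w_k\ge\frac34\Theta_k$ and $\ell_k^2\le\frac1{16}\ell_k\Theta_k$. Thus $\sum_kE_k\ge\frac34\sum_k\uf_k\Theta_k-T/16$. Finally $T\le\sum_k\uf_k\Theta_k+O(\eta U)$. Combining these inequalities with $\sum_sE_s\le0$, we obtain
\[
\tfrac3{16}\sum_k\uf_k\Theta_k=O(\eta U).
\]
Hence $\uf_k=O(\eta)$. The claim follows from $\ell_k\le\uf_k+\eta$ and $f_{k^\pm}\le\uf_k+\ell_k$.

\smallskip
{\bf Step 3:} $U=O(\eta)$. Choose a rotor $a$ with $\ell_{a_1}=U$. By Step 2, $\Lambda_a=O(\eta)$, so $\ell_{a_0}=U+O(\eta)$ by \eqref{e:w}. Then \eqref{e:Es} and \eqref{e:gamma} give
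\begin{equation}\label{e:lower}
E_a\ge\big(\tfrac14U-O(\eta)\big)L_a .
\end{equation}
Apply Proposition \ref{p:known} 4) to the set $J$ of vertices of all the other rotors, and let $g',f'$ be the data of $z$ in the resulting seed. No vertex of $J$ is adjacent to a vertex of $a$, and this remains so under mutations in $J$. Hence $g'=g$ on the vertices of $a$, and the arrows incident to these vertices are unchanged. By Lemma \ref{l:E}, $f'=f$ outside $J$ and $\la f',g'\ra\le0$. As $g'\ge0$ on $J$, we get
\begin{equation}\label{e:upper}
E_a\le\sum_{i}f_i[-g_i']_+,
\end{equation}
where $i$ runs over the vertices $k^\pm$, $k\in\calK$. Lemma \ref{l:level}, applied in the new seed, gives $[-g'_i]_+\le2L_a/M$ for these $i$.

If $L_a>0$, then \eqref{e:lower}, \eqref{e:upper} and Step 2 show that $U=O(\eta)$. If $L_a=0$, then $g'\ge0$ on the switches by the last inequality and on $a$ by \eqref{e:gamma}. So $g'\ge0$, and $f'=0$ by Proposition \ref{p:known} 3). This is impossible, because $\uf_{a_1}\ge U-\eta>0$.
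\end{proof}

\subsection{Partially dominant cluster variables}
In the application, only some of the reflections will be available. It is essential that the constant $C_0$ below does not depend on $M$.

\begin{proposition}\label{p:partial}
There is a constant $C_0$ depending only on $|I|$ and $\kappa$, and a constant $C_1$ depending only on $\Gamma$, with the following property. Let $\calB$ be a non-empty set of switches and inner nodes. If a cluster variable satisfies $w_s\ge0$ for all $s\notin\calB$ relative to some $\Gamma$-seed, then
\[
\sum_{s\in I}\ell_s\le C_0\max_{s\in\calB}\ell_s+C_1\eta .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:refl}, a reflection at a node of negative weight decreases $\sum_s\ell_s$. So finitely many reflections lead to a seed relative to which the variable is dominant. Let $\ell^\circ$ and $\lambda$ be its widths and weights there. Both are $O(\eta)$, by Theorem \ref{t:dominant}. For any seed obtained by reflections, set $\beta=\ell-\ell^\circ$. Then
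\[
w_s=\lambda_s-2\beta_s+\sum_{s'}m_{ss'}\beta_{s'},
\]
and $\sfr_s$ adds $w_s$ to $\beta_s$. Thus, in the root system of $\Gamma$, the vector $\beta$ lists the coordinates in the simple roots of the difference between the dominant weight $\lambda$ and one of its Weyl conjugates. By \cite[Proposition 3.12]{Kac}, $\beta\ge0$. Exchanging the roles of the two seeds shows that $\beta=0$ whenever $w\ge0$. The quantity $\sum_s\beta_s(w_s+\lambda_s)$ is invariant under reflections, hence zero, and so $\sum_s\beta_sw_s\le0$.

We claim that if $w_s\ge0$ outside a set $\calB'$, and $H=\max_{\calB'}\beta$ is attained at $s$, then
\begin{equation}\label{e:claim}
\sum_{s'}m_{ss'}\beta_{s'}\le2|I|H .
\end{equation}
If $H=0$, then $w\ge0$ and $\beta=0$. If $H>0$, the claim follows from
\[
0\ge\sum_{s'\in\calB'}\beta_{s'}w_{s'}\ge H\sum_{s'}m_{ss'}\beta_{s'}-2|I|H^2 .
\]

Now let $H=\max_\calB\beta$ and $H_1=\max_\calK\beta$ in the given seed. If $H$ is attained at an inner node, then $H_1\le2|I|H$ by \eqref{e:claim}. If it is attained at a switch, then $\beta_{a_1}\le2|I|H/M$ for all $a$. In that case a switch $k\notin\calB$ satisfies $\beta_k\le\kappa|I|^2H+\lambda_k$, because $w_k\ge0$ and $m_{ka}\le\kappa M$. In both cases $H_1\le2\kappa|I|^2H+O(\eta)$.

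Next, reflect at inner and outer nodes of negative weight until none is left. This does not change $\beta$ on the switches, and it never involves a rotor $a$ with $a_1\notin\calB$. Applying \eqref{e:claim} with $\calB'=\calK$ in the resulting seed, we get $\beta_{a_1}\le2|I|H_1$ for every such rotor. The other inner nodes satisfy $\beta_{a_1}\le H$. Finally, $w_{a_0}\ge0$ gives $\beta_{a_0}\le\beta_{a_1}+\lambda_{a_0}$. Since $H\le\max_\calB\ell$, the proposition follows.
\end{proof}

\section{A seed pattern that simulates a counter machine}\label{s:machine}

\subsection{An arithmetic form of the halting problem}
The following lemma is a variant of Conway's construction \cite{Co}.

\begin{lemma}\label{l:conway}
There are integers $D,D_0,\dots,D_{D-1}\ge2$ and $N_*\ge1$ such that

1) $\gcd(D,D_i-1)=1$ for all $i$;

2) the rule $G(N)=D_iN/D$ for $N\equiv i\pmod D$ defines a map $G:\ZZ\to\ZZ$, and $G(N_*)=N_*$;

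3) the halting problem reduces to the set of $N\geq1$ whose $G$-orbit contains $N_*$.
\end{lemma}

\begin{proof}
Take a universal counter machine which empties its counters before halting \cite{Mi}. Assign distinct primes to its states and counters, and let $D$ be the square of their product. Encode a configuration by the prime of its state, multiplied by the prime of each counter raised to the content of that counter. One step multiplies the code by a rational number whose denominator divides $\sqrt D$ and which depends only on the set of assigned primes dividing the code. This defines $G(N)$ when $N$ is divisible by exactly one state prime, other than the prime $N_*$ of the halting state. Set $G(N)=N$ in all other cases. Every $D_i$ is then a multiple of $\sqrt D$, which gives 1).
\end{proof}

Let $\sim$ be the equivalence relation on $\ZZ$ generated by $N\sim G(N)$. As $G$ fixes $N_*$, one has $N\sim N_*$ if and only if the orbit of $N$ contains $N_*$. Choose $\tau_i\equiv i\pmod D$ divisible by $D_i-1$. Then $D_i-1$ divides $D(G(\tau_i)-\tau_i)$, so $\theta_i=(G(\tau_i)-\tau_i)/(D_i-1)$ is an integer, and
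\begin{equation}\label{e:G}
G(\tau_i+Dt)=\tau_i+D_it+(D_i-1)\theta_i,\qquad t\in\ZZ .
\end{equation}

\subsection{A reversible machine}
Our machine has two registers $X,Y\in\ZZ$. Each switch carries a \emph{test}, as follows, where $0\le i<D$:
\[
\begin{array}{c|ccccc}
\text{switch}&k_i&k_i'&k_i''&k_*&k_*'\\\hline
\text{test}&Y=0&X=\tau_i&Y=\theta_i&Y=0&X=N_*
\end{array}
\]
A \emph{state} is a subset $S$ of the set $\calK$ of these switches. Each rotor $a$ has a state $S_a$ and a \emph{slope} $\kappa_a$. The \emph{working rotors} are the following:
\[
\begin{array}{c|cccccc}
S_a&\emptyset&\{k_i\}&\{k_i,k_i'\}&\{k_i,k_i',k_i''\}&\{k_i',k_i''\}&\{k_i''\}\\\hline
\kappa_a&1&D&D_i&1&1&1
\end{array}
\]
There are two more rotors. The \emph{input rotor} $o$ has $S_o=\emptyset$ and $\kappa_o=2$. The \emph{final rotor} $*$ has $S_*=\{k_*,k_*'\}$ and $\kappa_*=1$.

A configuration $(S,X,Y)$ admits two kinds of moves. If $S=S_a$ for a working rotor $a$, one may add $\pm(\kappa_a,1)$ to $(X,Y)$. If the test of a switch $k$ holds, one may \emph{toggle} $k$, that is, replace $S$ by the symmetric difference $S\triangle\{k\}$.

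\begin{lemma}\label{l:machine}
The state $S_*$ can be reached from $(\emptyset,X,Y)$ if and only if $X-Y\sim N_*$.
\end{lemma}

\begin{proof}
The states of the working rotors form a graph $\calH$ consisting of $D$ hexagons that meet at $\emptyset$. The edges of the $i$th hexagon toggle $k_i,k_i',k_i'',k_i,k_i',k_i''$, in this order. Give a configuration with $S=S_a\in\calH$ the \emph{label} $X-\kappa_aY$, increased by $(D_i-1)\theta_i$ if $S=\{k_i,k_i'\}$. Moves of the first kind preserve the label. So do toggles along the edges of $\calH$, with one exception: by \eqref{e:G}, the toggle from $\{k_i\}$ to $\{k_i,k_i'\}$ replaces the label $N=\tau_i-DY$ by $G(N)$.

In a state of $\calH$, one can give $Y$ any value. One can also reach $X=\tau_i$ if the slope is $1$, or if the state is $\{k_i\}$ and the label is $\equiv i\pmod D$. So going once around the appropriate hexagon replaces a label $N$ at $\emptyset$ by $G(N)$. Once the label is $N_*$, we move to $(X,Y)=(N_*,0)$ and toggle $k_*$ and $k_*'$.

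Conversely, the registers cannot change while the state is outside $\calH$. If toggles lead from $S\in\calH$ to $S'\in\calH$, then the tests of all switches in $S\triangle S'$ hold. There is a path in $\calH$ from $S$ to $S'$ that toggles only these switches, so the $\sim$-class of the label is preserved. If toggles lead from $S\in\calH$ to $S_*$, then $(X,Y)=(N_*,0)$ and the tests of all switches in $S$ hold. We can then pass within $\calH$ to $\emptyset$, where the label is $N_*$.
\end{proof}

\subsection{The extended mutation matrices}\label{ss:matrices}
Let $\calR$ be the set of all the rotors above and $\kappa=\max_a\kappa_a$. Fix an integer $M\ge\max(C_0,16|\calR|)$, with $C_0$ as in Proposition \ref{p:partial}. Set $m_{ka}=M\kappa_a$ if $k$ tests $X$, and $m_{ka}=M$ if $k$ tests $Y$. This defines a graph $\Gamma$ as in \S\ref{ss:setup}.

Let $S$ be a state, and give each rotor $a\ne*$ a \emph{position} $\pi_a\in\ZZ$. Put $n_a=\lfloor\pi_a/2\rfloor$. For a switch $k$ whose test is $X=c$ or $Y=c$, put
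\[
R_k^-=-Mc+\sum_{a\ne*}m_{ka}\lfloor n_a/2\rfloor,\qquad R_k^+=-Mc+\sum_{a\ne*}m_{ka}\lceil n_a/2\rceil .
\]
These are multiples of $M$. They both vanish if and only if all $n_a$ are even and the test of $k$ holds for
\begin{equation}\label{e:XY}
X=\sum_{a\ne*}\kappa_an_a/2,\qquad Y=\sum_{a\ne*}n_a/2 .
\end{equation}

\begin{definition}
The extended mutation matrix $\widetilde B(S,\pi)$ consists of the matrix $B$ of the doubled quiver of $\Gamma$ and the following frozen rows.

1) For each node $s$, the two \emph{width rows} $\pm(\one_{s^+}-\one_{s^-})$.

2) For each switch $k$, the four \emph{lock rows}
\[
\one_{k^\pm}-\sum_{a:\,k\in S\triangle S_a}m_{ka}\one_{a_1^\pm},\qquad
-\one_{k^\mp}+\sum_{a:\,k\in S\triangle S_a}m_{ka}\one_{a_1^\pm}.
\]

3) Four \emph{counter rows} ${\bf c}_1,\dots,{\bf c}_4$, which vanish on the final rotor. On a rotor $a\ne*$, labelled as in \eqref{e:cycle}, the row ${\bf c}_j$ equals $\one_i-\one_{i+1}$, where $i=j+\pi_a$ for odd $j$ and $i=j-\pi_a$ for even $j$. On $(k^+,k^-)$ the four rows are respectively
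\[
(R_k^-,R_k^+),\qquad(-R_k^+,-R_k^-),\qquad(R_k^+,R_k^-),\qquad(-R_k^-,-R_k^+).
\]

The lock rows and counter rows together are the \emph{machine rows}. Their sum is zero. We regard $\widetilde B(S,\pi)$ as defined up to the order of the machine rows. \hfill$\diamond$
\end{definition}

Call a node \emph{free} for $(S,\pi)$ if it is an outer node, or the inner node of a working rotor $a$ with $S_a=S$, or a switch $k$ with $R_k^+=R_k^-=0$. The inner nodes $o_1$ and $*_1$ of the input and final rotors are never free. Set $\sigma_s=0$ if $s$ is the outer node $*_0$ of the final rotor, and $\sigma_s=1$ otherwise.

\begin{lemma}\label{l:moves}
1) Let $s$ be free, or let $s=o_1$ and $S=\emptyset$. Then $\sfr_s$ takes $\widetilde B(S,\pi)$ to a matrix of the same form, with the following change of $(S,\pi)$:
\begin{itemize}
\item for $s=a_0$ with $a\ne*$, it exchanges $\pi_a=2n$ and $\pi_a=2n+1$;
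\item for $s=a_1$, it exchanges $\pi_a=2n+1$ and $\pi_a=2n+2$;
\item for a switch $s$, it toggles $s$;
\item for $s=*_0$, nothing changes.
\end{itemize}
In each of the columns $s^\pm$, the machine rows have $\sigma_s$ entries $1$, $\sigma_s$ entries $-1$, and no other non-zero entry.

2) If $S\ne S_*$ and $s\ne o_1$ is not free, then some machine row has an entry of absolute value at least $M$ in the column $s^+$ or $s^-$.

3) If $S=S_*$, all machine rows vanish on the final rotor.
\end{lemma}

\begin{proof}
The lock rows vanish on all outer nodes. They all vanish on $a_1$ if $S=S_a$, and otherwise one of them has an entry $m_{ka}$ there. This gives 2) and 3). It also gives the last statement of 1), because the counter rows restrict on each rotor $a\ne*$ to the four vectors $\one_i-\one_{i+1}$.

The width rows are balanced, and a row that vanishes at $s^\pm$ is fixed by $\sfr_s$. So for a free switch $k$ only the lock rows of $k$ change. By \eqref{e:row}, $\sfr_k$ takes the two rows of the first kind for $S$ to those of the second kind for $S\triangle\{k\}$, and conversely.

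For a node of a rotor $a\ne*$, only the counter rows change. By \eqref{e:row}, the restriction $\one_i-\one_{i+1}$ becomes $\one_{i+1}-\one_{i+2}$ if $i$ is a vertex of that node, and $\one_{i-1}-\one_i$ otherwise. This agrees with the stated change of $\pi_a$. An outer node is not adjacent to any switch. The reflection at $a_1$ adds to the entries at $(k^+,k^-)$ the vector $m_{ka}$ times
\[
(-1,0),\quad(0,1),\quad(0,-1),\quad(1,0)\qquad\text{for}\quad i=1,2,3,4 .
\]
Suppose that $\pi_a$ passes from $2n+1$ to $2n+2$. If $n$ is even, then ${\bf c}_1,\dots,{\bf c}_4$ have $i=2,1,4,3$, and the effect is to add $m_{ka}$ to $R_k^+$. If $n$ is odd, they have $i=4,3,2,1$, and the effect is to add $m_{ka}$ to $R_k^-$. This agrees with the definition of $R_k^\pm$. The opposite direction follows because $\sfr_{a_1}$ is an involution.
\end{proof}

Let $\calS$ be the seed pattern of a seed $\Sigma_0$ with extended mutation matrix $\widetilde B(\emptyset,0)$. For $N\ge1$ set
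\[
\Sigma_N=(\sfr_{o_1}\sfr_{o_0})^{2N}\,\Sigma_0 .
\]
This seed has $S=\emptyset$, $\pi_o=4N$ and all other positions zero, so that $(X,Y)=(2N,N)$. Let $\Omega_N$ be the set of seeds obtained from $\Sigma_N$ by successive reflections at free nodes.

\begin{proposition}\label{p:simulate}
Some seed in $\Omega_N$ has state $S_*$ if and only if $N\sim N_*$.
\end{proposition}

\begin{proof}
Every move of the machine is realized by free reflections: one for a toggle, and four for a move of the first kind. Conversely, in a sequence of free reflections all $n_a$ are even whenever a switch is toggled, and its test then holds for \eqref{e:XY}. Between two toggles, or before the first, $n_a$ can change only for the working rotor with $S_a=S$. It changes by an even number, and this amounts to moves of the first kind. Now apply Lemma \ref{l:machine}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

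\subsection{The test points}
Fix an integer $K\ge M+C_1$, with $C_1$ as in Proposition \ref{p:partial}, and set $K_1=2K$ and $K_2=3\overline mK$. Assign a positive integer $v$ to each extended cluster variable of $\Sigma_N$ as follows.
\begin{itemize}
\item The cluster variables receive $v(x_{s^-})=K_1$ and $v(x_{s^+})=K_1+K_2+\sigma_s$.
\item The frozen variables of the machine rows receive $v=1$.
\item The two frozen variables of the width rows of a node $s$ receive $v=K_2+(2-m_s)K_1$, increased by $M$ if $s=o_1$.
\end{itemize}
Let $h_N$ be the evaluation at the point where each extended cluster variable of $\Sigma_N$ equals $2^v$. It takes positive values in $\ZZ[\frac12]$ on all cluster variables.

Let $V_N$ be the semi-field homomorphism to $(\ZZ,\min,+)$ that extends $v$. By positivity, $V_N(z)$ is the minimum of $V_N$ over the monomials in the Laurent expansion of $z$ relative to \emph{any} seed. Using the seed $\Sigma_N$, we see that
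\begin{equation}\label{e:ord}
\ord_2h_N(z)\ge V_N(z).
\end{equation}

\begin{lemma}\label{l:plateau}
In every seed of $\Omega_N$, both $V_N$ and $\ord_2h_N$ take on $x_{s^\pm}$ the values $v(x_{s^\pm})$ listed above.
\end{lemma}

\begin{proof}
Suppose that this holds in some seed, and let $s$ be free. Consider the exchange binomial at $s^+$ or $s^-$. By Lemma \ref{l:moves}, the frozen part of each of its two terms has value $K_2+(2-m_s)K_1+\sigma_s$. The remaining parts are $\prod_{s'}x_{s'^-}^{m_{ss'}}$, of value $m_sK_1$, and $\prod_{s'}x_{s'^+}^{m_{ss'}}$, of strictly larger value. So for both $V_N$ and $\ord_2h_N$, the binomial has value
\[
2K_1+K_2+\sigma_s=v(x_{s^+})+v(x_{s^-}).
\]
Hence the statement holds after $\sfr_s$.
\end{proof}

\begin{theorem}\label{t:dichotomy}
1) If $N\sim N_*$, then $V_N(z)=\ord_2h_N(z)<0$ for some cluster variable $z$.

2) If $N\not\sim N_*$, then $V_N(z)\ge0$ for every cluster variable $z$.
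\end{theorem}

\begin{proof}
1) Take a seed in $\Omega_N$ with state $S_*$. By Lemma \ref{l:moves} 3), the reflections at $*_0$ and $*_1$ do not change its extended mutation matrix. Suppose that the values at the two vertices of $*_j$ exceed those listed above by $t_j$, for $j=0,1$. We repeat the computation in Lemma \ref{l:plateau}, noting that the machine rows now contribute nothing although $\sigma_{*_1}=1$. The two terms of each binomial still have different values. We find that $\sfr_{*_1}$ replaces $t_1$ by $2t_0-t_1-1$, and that $\sfr_{*_0}$ replaces $t_0$ by $2t_1-t_0$. After $n$ applications of $\sfr_{*_0}\sfr_{*_1}$ we thus have $t_1=-n^2$ and $t_0=-n(n+1)$. Take $n$ large.

\smallskip
2) Let $z$ be any cluster variable. Choose a seed in $\Omega_N$ relative to which $\sum_s\ell_s$ is minimal, and let $\calB$ be the set of nodes that are not free in this seed. By Lemma \ref{l:refl}, $w_s\ge0$ for all $s\notin\calB$. Set $H=\max_\calB\ell_s$. Proposition \ref{p:partial} gives
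\begin{equation}\label{e:A}
\sum_s\ell_s\le C_0H+C_1\eta .
\end{equation}

We compute $V_N(z)$ in this seed from \eqref{e:sep} and Lemma \ref{l:plateau}. In every monomial, the exponents of the two frozen variables of the width rows of $s$ add up to $\ell_s$. Since the machine rows have sum zero, the exponents of their frozen variables add up to the constant
\[
\cost(z)=\sum_{\rho}\max_{e\in\calE}\la-\rho,e\ra\ge0,
\]
where $\rho$ runs over the machine rows. Using $\alpha_{s^+}+\alpha_{s^-}=w_s$ and the definitions of $\nu_s$ and $\varepsilon_s$, we obtain
\[
V_N(z)=\cost(z)+M\ell_{o_1}+K_1\sum_s\nu_s+\min_{e\in\calE}\sum_s(K_2+\sigma_s)\varepsilon_s(e)-\sum_s\sigma_s\ell_s .
\]
By Lemma \ref{l:defect} and the choice of $K_1$ and $K_2$, it follows that
\begin{equation}\label{e:B}
V_N(z)\ge\cost(z)+M\ell_{o_1}+K\eta-\sum_s\ell_s .
\end{equation}

Each machine row $\rho$ is minus the sum of the others, so $\cost(z)\ge\rg\la\rho,\cdot\ra$. The state of our seed is not $S_*$, by Proposition \ref{p:simulate}. Hence Lemma \ref{l:moves} 2), together with \eqref{e:seg} and \eqref{e:eta}, gives $\cost(z)\ge M(\ell_s-\eta)$ for every $s\in\calB$ other than $o_1$. Therefore
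\begin{equation}\label{e:C}
\cost(z)+M\ell_{o_1}\ge M(H-\eta).
\end{equation}
Combining \eqref{e:A}, \eqref{e:B} and \eqref{e:C}, we conclude that
\[
V_N(z)\ge(M-C_0)H+(K-M-C_1)\eta\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Fix a seed $\Sigma$ of the seed pattern $\calS$ defined in \S\ref{ss:matrices}. The positive integer vectors that are not frieze vectors form a recursively enumerable set, since one can search through all mutation sequences for a non-integral value.

By Theorem \ref{t:dichotomy} and \eqref{e:ord}, $h_N$ is a frieze if and only if $N\not\sim N_*$. Given $N$, compute the positive rational values of $h_N$ on the extended cluster of $\Sigma$. If they are all integers, let ${\bf v}_N$ be the vector they form. Otherwise let ${\bf v}_N=(3,1,\dots,1)$, which is not a frieze vector because the first mutation gives the value $2/3$. Then $N\mapsto{\bf v}_N$ is computable, and ${\bf v}_N$ is a frieze vector if and only if $N\not\sim N_*$. The theorem now follows from Lemma \ref{l:conway}. \qed

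\subsection{Proof of Corollary \ref{c:main}}
A finite testing set, or a computable bound as in 1), would give an algorithm recognizing frieze vectors. For 2), the vectors that ZFC proves to be frieze vectors form a recursively enumerable set. If ZFC is consistent they are all frieze vectors, since a non-integral value is exhibited by a finite computation. By Theorem \ref{t:main}, they cannot exhaust the frieze vectors. \qed

\subsection{Proof of Theorem \ref{t:F}}
Let $\overline\calS$ be the seed pattern with initial mutation matrix $B$ and one frozen variable $q$, whose row is $\overline P=\sum_iv(x_i)B_i$, where $B_i$ is the $i$th row of $B$. This row does not depend on $N$. It is balanced, so the seed $\overline\Sigma_N$ corresponding to $\Sigma_N$ also has the frozen row $\overline P$.

In $\Sigma_N$ one has $\sum_jv(p_j)P_j=0$, because the width rows cancel in pairs and the machine rows have sum zero. By \cite[\S4.3]{SHL}, the assignment
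\[
x_i\longmapsto q^{v(x_i)}\,\overline x_i,\qquad p_j\longmapsto q^{v(p_j)},
\]
made in the seeds $\Sigma_N$ and $\overline\Sigma_N$, therefore defines a quasi-homomorphism $\psi_N:\calA_\QQ(\calS)\to\calA_\QQ(\overline\calS)$. Its values on any given extended cluster can be computed from $N$.

Let $z$ be a cluster variable of $\calS$ and $\overline z$ the corresponding cluster variable of $\overline\calS$. By \eqref{e:sep}, $\overline z$ is a polynomial in $q$ not divisible by $q$, and $\psi_N(z)=q^{V_N(z)}\,\overline z$. Thus $\psi_N$ has Property $\mF$ if and only if $V_N(z)\ge0$ for all $z$. By Theorem \ref{t:dichotomy} this holds if and only if $N\not\sim N_*$, which is undecidable by Lemma \ref{l:conway}. \qed

\end{document}
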